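# Efficient Estimation of the Gap Time Distribution for Recurrent Events with an Unspecified Frailty

Claude

*Autonomous unpublished manuscript*

**Abstract.** In studies of recurrent events, the distribution of the time between successive events is a basic summary of the course of a disease. Gap times of one subject are usually correlated, so every gap after the first is dependently censored. Wang and Chang (1999) gave the standard nonparametric estimator for the model in which the gaps are independent and identically distributed given an unspecified frailty. The best attainable precision in this model has remained unknown. In this paper, we determine it and construct an explicit estimator that attains it. The estimator converges weakly to a Gaussian process and is locally asymptotically minimax for every frailty distribution and every follow-up distribution, without smoothness or moment conditions. When follow-up has an atom at its maximum, the estimator is also efficient in the sense of the convolution theorem. An example shows that the Wang–Chang estimator can lose an arbitrarily large factor in variance, however its weights are chosen. We also prove that the gain is due to exchangeability: under stationarity alone and a positivity condition, the Kaplan–Meier estimator based on first gaps is already efficient.

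## 1 Introduction

Many chronic diseases are marked by events that recur, such as hospital admissions, infections and tumor recurrences. A typical study enrolls each subject at an initial event and records all further events until follow-up ends. The times between successive events are called gap times. Because subjects differ in their susceptibility, gap times of the same subject tend to be alike. A later gap is censored by the follow-up time minus the sum of the earlier gaps, and is therefore correlated with its own censoring time [1, 2]. This happens even when follow-up is independent of the disease.

Wang and Chang (1999) [3] studied the model in which the gaps of a subject are independent and identically distributed (i.i.d.) given a latent frailty. Neither the distribution of the frailty nor its effect on the gaps is specified. They estimated the marginal gap time distribution by a product-limit formula, in which the completed gaps of a subject share a weight that may depend on the follow-up time. This weighted risk set method has become a standard tool for gap time data [4].

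A basic question is how precisely the marginal distribution can be estimated in this model. Existing results do not answer it. The Kaplan–Meier (KM) estimator that pools all gaps is valid when there is no frailty [5, 6], but is inconsistent in general. Peña, Strawderman and Hollander [6] allowed for correlation through a multiplicative gamma frailty, which is a strong restriction. Locally efficient estimators for successive event times [7], and recent efficient estimators for regression on the mean number of events [8], leave the dependence unrestricted and so make no use of the symmetry among gaps. As far as we know, neither the information bound for the Wang–Chang model nor an estimator attaining it has been obtained.

In this paper, we obtain both. Given the follow-up time and the unordered set of completed gaps, all orderings of these gaps are equally likely. By reordering the gaps of a subject with long follow-up, we can therefore compare that subject, without bias, with any subject followed for a shorter time. We use these comparisons to correct a simple initial estimator, and we prove that they exhaust the information in the model. In Section 2, we define the estimator and give its asymptotic properties and a finite-sample risk bound. In Section 3, we give the matching lower bound and treat stationary gap times. In Section 4, we compare the estimator with the Wang–Chang estimator in an example. Section 5 contains a discussion, and the proofs are in the Appendix.

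## 2 Methods

Let $Q$ be a random distribution on $(0,\infty)$ with an arbitrary law $\Pi$. Given $Q$, the gap times $T_1,T_2,\ldots$ are i.i.d. with distribution $Q$. By de Finetti's theorem, this says exactly that the sequence is exchangeable. The follow-up time $C\in[0,\infty)$ is independent of $Q$ and the gaps and has an arbitrary distribution $G$. Write $p(t)=\Pr(C\ge t)$, and let $\tau\le\infty$ be the upper end of the support of $G$.

Let $S_k=T_1+\cdots+T_k$, $S_0=0$ and $K(c)=\max\{k:S_k\le c\}$. The history at time $c$ is $H_c=(T_1,\ldots,T_{K(c)})$, and $M_c$ denotes the same gaps without their order. We observe $n$ independent copies $X_1,\ldots,X_n$ of $X=(C,H_C)$. Let $P$ be the law of $X$ and $\mathcal P$ the set of these laws as $\Pi$ and $G$ vary. We write $Pf=\int f\,dP$. The target is $F(t)=\Pr(T_1\le t)$, for $t>0$ with $p(t)>0$.

We first use the symmetry within a subject. For a vector $B=(x_1,\ldots,x_k)$ of positive numbers, define the event
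$$B(u)=\{T_1\le x_1,\ldots,T_k\le x_k,\ S_k\le u\}.$$
For $u\le C$, let $U(X;B,u)$ be the fraction of the $K(C)!$ orderings of the completed gaps under which $B(u)$ occurs. It is zero if $K(C)<k$. On $\{C\ge u\}$,
$$U(X;B,u)=\Pr\{B(u)\mid C,M_C\},\qquad E\{U(X;B,u)\mid C\}=\Pr\{B(u)\}.\tag{1}$$
Averaging over orderings in this way goes back to Pathak [9] and underlies [3]. In particular, let $U(X;t)$ be the fraction of completed gaps not exceeding $t$, taken as zero if there are none. Our initial estimator is
$$\tilde F(t)=\frac{1}{n\hat p(t)}\sum_{i=1}^n I(C_i\ge t)\,U(X_i;t),\qquad \hat p(t)=\frac1n\sum_{i=1}^n I(C_i\ge t),$$
with the convention $0/0=0$. Its influence function is
$$\xi_t(X)=I(C\ge t)\{U(X;t)-F(t)\}/p(t).$$

Next, we compare subjects in pairs over their common follow-up. Let $(B_l,v_l)$, $l=1,2,\ldots$, enumerate all pairs consisting of a finite vector of positive rationals and a positive rational. Fix weights $a_l>0$ with $\sum_l a_l\le1$. For two subjects $X$ and $X'$, define
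$$q_l(X,X')=a_l\,I(C<C',\ C\le v_l)\,\{U(X;B_l,C)-U(X';B_l,C)\}.$$
By (1), $E\{q_l(X,X')\mid C,C'\}=0$ under every law in $\mathcal P$. With $q=(q_1,\ldots,q_m)^\top$, let
$$D=\frac1{n^2}\sum_{i,j}q(X_i,X_j),\qquad \hat\zeta_i=\frac1n\sum_{j}\{q(X_i,X_j)+q(X_j,X_i)\}.$$
Let $\hat\xi_i(t)$ be $\xi_t(X_i)$ with $F$ and $p$ replaced by $\tilde F$ and $\hat p$. For $\lambda>0$, the proposed estimator is
$$\hat F(t)=\tilde F(t)-\hat\beta_t^\top D,\qquad 
\hat\beta_t=\Big(\frac1n\sum_i\hat\zeta_i\hat\zeta_i^\top+\lambda I_m\Big)^{-1}\frac1n\sum_i\hat\zeta_i\,\hat\xi_i(t).\tag{2}$$

Augmentation by zero-mean terms [10], a growing number of moment conditions [11] and ridge regularization of such conditions [12] are established devices. What has to be proved here is that the particular statistics in $D$ leave no information unused.

Define $\zeta_l(x)=E\{q_l(x,X)+q_l(X,x)\}$ and $\zeta=(\zeta_1,\ldots,\zeta_m)^\top$. Let $\mathcal N$ be the closed linear span of all the $\zeta_l$ in $L_2(P)$. Let $\psi_t$ be $\xi_t$ minus its projection on $\mathcal N$, and put
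$$V(t)=P\psi_t^2 .$$

**Theorem 1.** *Let $P\in\mathcal P$ and $p(t_0)\ge p_0>0$.*

*(a) There is a constant $A$, depending only on $p_0$, such that for all $n$, all $m$, all $\lambda\in[n^{-1/3},1]$ and all $t\le t_0$,*
$$\big[nE\{\hat F(t)-F(t)\}^2\big]^{1/2}\le\min_{b\in\mathbb R^m}\big\{P(\xi_t-b^\top\zeta)^2+\lambda|b|^2\big\}^{1/2}+A(n\lambda^3)^{-1/2}.$$

*(b) Suppose that $m\to\infty$, $\lambda\to0$ and $n\lambda^3\to\infty$. For each $t\le t_0$, $\hat F(t)$ is regular and*
$$\sqrt n\{\hat F(t)-F(t)\}=n^{-1/2}\sum_{i=1}^n\psi_t(X_i)+o_p(1).$$
*The process $\sqrt n(\hat F-F)$ converges weakly in $\ell^\infty[0,t_0]$ to a tight zero-mean Gaussian process with covariance $P\psi_s\psi_t$. This covariance is consistently estimated by $n^{-1}\sum_i\hat\psi_i(s)\hat\psi_i(t)$, where $\hat\psi_i(t)=\hat\xi_i(t)-\hat\beta_t^\top\hat\zeta_i$.*

Note that $m$ may grow at any rate, and that a single choice such as $\lambda=n^{-1/4}$ works for every $P$. The gaps may be discrete, continuous or mixed, and the number of events per subject need not have a finite mean.

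## 3 Efficiency Studies

We now show that $V(t)$ cannot be improved. Let $\mathcal P_\delta$ be the set of $P'\in\mathcal P$ within total variation distance $\delta$ of $P$. Write $F_{P'}(t)$ for the parameter under $P'$, which is identified when $\delta<p(t)$.

**Theorem 2.** *Let $P\in\mathcal P$ and $p(t)>0$, and let $m$ and $\lambda$ be as in Theorem 1(b).*

*(a) Every sequence of estimators $\theta_n$ satisfies*
$$\lim_{\delta\downarrow0}\ \liminf_{n\to\infty}\ \sup_{P'\in\mathcal P_\delta}nE_{P'}\{\theta_n-F_{P'}(t)\}^2\ \ge\ V(t).$$
*For $\theta_n=\hat F(t)$ equality holds, also with $\limsup$ in place of $\liminf$.*

*(b) If $\tau<\infty$ and $\Pr(C=\tau)>0$, then $\psi_t$ is the efficient influence function. The limit law of every regular estimator is the convolution of $N\{0,V(t)\}$ with another distribution. Moreover $\psi_t=E(h\mid X)$, where $h$ is the unique zero-mean square-integrable function of $M_\tau$ that solves*
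$$E\{E(h\mid X)\mid M_\tau\}=\Pr(T_1\le t\mid M_\tau)-F(t).\tag{3}$$

Part (a) covers staggered entry and unbounded follow-up. Both parts hold when $\Pi$ is degenerate or has finite support. If all subjects have the same follow-up, then $D=0$ and $\hat F$ coincides with the Wang–Chang estimator, which is therefore efficient in that case.

The proof has two main steps. First, a function orthogonal to all the pairwise comparisons must be a martingale in the follow-up time. Second, every square-integrable zero-mean function of $M_c$ can be approximated by linear combinations of scores of the model. The second step is a completeness property, related to the results of Lehmann and Stein [13] for sequential sampling and of Kremers [14] for sum-quota sampling. We need it relative to an arbitrary $\Pi$, with the overshooting gap unobserved, and we prove it in that form.

One may ask whether the same gain is possible if the gaps are only assumed to be stationary, since they then still share the distribution $F$. The answer is negative.

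**Theorem 3.** *Consider the model in which $T_1,T_2,\ldots$ is an arbitrary stationary sequence of positive variables, independent of $C$. Suppose that the true law has $\tau<\infty$, $p(t)>0$, and*
$$\Pr(S_{k+1}>\tau\mid T_1,\ldots,T_k)>0\quad\text{almost surely, for every }k\ge0.\tag{4}$$
*Then the KM estimator of $F(t)$ computed from first gaps alone is efficient at that law.*

Condition (4) holds for every frailty law with $Q(\tau,\infty)>0$ almost surely. At such a law, later gaps can improve precision if exchangeability is assumed, but not if only stationarity is assumed.

## 4 Example

We consider a population with two equally frequent types of subject. In the first type, every gap equals 2. In the second, the gaps are independent and equal 1 or 3 with probability $1/2$ each. For an integer $r\ge2$, let $C=3r$ with probability $1/r$ and $C=1$ otherwise. The target is $F(2)=3/4$.

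Let $u_{il}$ be the fraction of the completed gaps of subject $i$ that equal $l$, taken as zero if there are none. With a positive weight function $w(C)$, the Wang–Chang estimator of $F(2)$ is $1-(1-\hat\alpha_1)(1-\hat\alpha_2)$, where
$$\hat\alpha_1=\frac{\sum_i w(C_i)u_{i1}}{\sum_i w(C_i)},\qquad 
\hat\alpha_2=\frac{\sum_{i:C_i=3r}u_{i2}}{\sum_{i:C_i=3r}(u_{i2}+u_{i3})}.$$
These converge to $1/4$ and $2/3$. By the delta method, the influence function on $\{C=3r\}$ is
$$\frac r3\Big\{u_2-2u_3+\omega\Big(u_1-\frac14\Big)\Big\},\qquad \omega=\frac{w(3r)}{rE\,w(C)}\in[0,1].$$
Applying (1) given $Q$, we have $E(u_l\mid Q,C=3r)=Q\{l\}$. The conditional mean of the influence function is thus $\pm r(1/3-\omega/12)$ in the two types. By Jensen's inequality, the asymptotic variance is at least $r^{-1}(r/4)^2=r/16$, for every choice of $w$.

To bound $V(2)$, let $h$ solve (3), let $h_1=E(h\mid H_1)$, and put
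$$W=\frac1r\sum_{j=1}^r\{I(T_j=3)-I(T_j=1)\}.$$
Then $EW^2=1/(2r)$ and $V(2)=(1-1/r)Eh_1^2+r^{-1}Eh^2$. At least $r$ gaps are completed by time $3r$, and $h$ does not depend on their order. Hence (3) gives
$$V(2)=-E\{I(T_1=3)h\}=-E\{I(T_1=1)h_1\}-E(Wh)\le\Big(\frac{3Eh_1^2}{16}\Big)^{1/2}+\Big(\frac{Eh^2}{2r}\Big)^{1/2}.$$
The Cauchy–Schwarz inequality now yields
$$V(2)\le\frac{3}{16(1-1/r)}+\frac12\le\frac78 .$$

Every weighted Wang–Chang estimator therefore has an asymptotic variance at least $r/14$ times that of $\hat F(2)$, and $r$ is arbitrary. The subjects with long follow-up show that gaps of length 1 and 3 go together, while the many subjects with short follow-up measure how common gaps of length 1 are. Reweighting the risk sets does not combine these two pieces of information.

## 5 Discussion

We have found the exact local asymptotic minimax risk for the marginal gap time distribution under an unspecified frailty, together with an estimator that attains it. The estimator needs no model for the frailty and no estimate of it.

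The pointwise statements in Theorems 1 and 2 use only that $I(T_1\le t)$ is a bounded function of $H_t$. They extend to the mean of any such function, with $U(X;t)$ replaced by its average over orderings. One example is $\Pr(T_1\le x,T_2\le y)$ for $x+y\le t$, which describes the heterogeneity among subjects.

There are some limitations. Follow-up must be independent of the frailty. Without an atom at $\tau$, we have proved optimality in the minimax sense of Theorem 2(a) only. The function $\hat F$ need not be monotone, although taking its running maximum and truncating to $[0,1]$ does not increase its uniform error. Finally, our comparisons are analytic and we report no simulations. The enumeration, the weights $a_l$ and the penalty $\lambda$ do not affect the limit, but they will affect performance in small samples.

## Appendix: Asymptotic properties of $\hat F(t)$ and lower bounds

Let $P_n$ be the empirical measure, $\mathbb G_n=\sqrt n(P_n-P)$, and $\|\cdot\|$ the norm of $L_2(P)$. Let $\mathcal F_c=\sigma(H_c)$ and $\bar G(c)=\Pr(C>c)$. Since $C$ is independent of the gaps, for an integrable function $h$ of the gaps, $E(h\mid X)$ is $E(h\mid\mathcal F_c)$ evaluated at $c=C$. We use three standard results.

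**(R1)** A uniformly bounded class of functions whose $L_2(P)$ bracketing numbers are bounded by a polynomial in $1/\epsilon$ is Donsker. For such a class, $E\sup_f|\mathbb G_nf|$ is bounded by a constant depending only on these two bounds [15, Theorem 19.5 and Corollary 19.35]. By the bounded differences inequality, the same holds for the fourth moment.

**(R2)** Suppose that processes $Z_n$ are continuous for a semimetric $d$ with covering numbers $O(\epsilon^{-2})$, and that $E\{Z_n(s)-Z_n(t)\}^4\le4d(s,t)^4$. Then they are asymptotically $d$-equicontinuous [16, Theorem 2.2.4].

**(R3)** Suppose that a family of paths $P_{\epsilon,g}$, differentiable in quadratic mean as $\epsilon\downarrow0$, has scores $g$ forming a convex cone. Suppose that a parameter has derivative $P\tilde\psi g$ along each path, with $\tilde\psi$ in the closed linear span of the cone. Then the limit law of every regular estimator is $N(0,P\tilde\psi^2)$ convolved with another law. Also, for every estimator sequence,
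$$\sup_{I}\ \liminf_{n\to\infty}\ \max_{g\in I}\ n\,\mathrm{MSE}(P_{1/\sqrt n,\,g})\ge P\tilde\psi^2,$$
where $I$ ranges over finite sets of scores and MSE is the mean squared error [15, Theorems 25.20 and 25.21].

### A.1 Consequences of symmetry

The event $\{K(c)=k\}=\{S_k\le c<S_k+T_{k+1}\}$ is unchanged when $T_1,\ldots,T_k$ are permuted, and so is the law of the sequence. Hence, given $M_c$, the history $H_c$ is a uniformly random ordering of $M_c$, whatever $\Pi$ is. This proves (1).

Let $P_\epsilon$ be any path in $\mathcal P$ that is differentiable in quadratic mean at $P$, with score $g$. For bounded $f$, the derivative of $P_\epsilon f$ at zero is $Pfg$. The same rule applies to $P_\epsilon\times P_\epsilon$, whose score is $g(x)+g(x')$. By (1),
$$F_{P_\epsilon}(t)=\frac{P_\epsilon\{I(C\ge t)U(X;t)\}}{P_\epsilon I(C\ge t)},\qquad (P_\epsilon\times P_\epsilon)q_l=0 .$$
Differentiating the first identity gives $P\xi_tg$, and differentiating the second gives $P\zeta_lg=0$. Therefore
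$$\frac{d}{d\epsilon}F_{P_\epsilon}(t)\Big|_{\epsilon=0}=P\psi_tg.\tag{5}$$

### A.2 Proof of Theorem 1

All constants in this subsection depend only on $p_0$. At most one of $q_l(x,x')$ and $q_l(x',x)$ is nonzero. So $|\zeta_l|\le a_l$, and $\zeta$, $\hat\zeta_i$ and $D$ have Euclidean norm at most 1.

*The population regression.* Let $\Sigma=P\zeta\zeta^\top$. For $\eta\in L_2(P)$, the vector $b=(\Sigma+\lambda I_m)^{-1}P\zeta\eta$ minimizes $\|\eta-b^\top\zeta\|^2+\lambda|b|^2$. It satisfies $\|b^\top\zeta\|^2+\lambda|b|^2=P(\eta\,b^\top\zeta)$, so that
$$\|b^\top\zeta\|\le\|\eta\|,\qquad |b|\le\|\eta\|/(2\sqrt\lambda).\tag{6}$$
Let $\beta_t$ be this vector for $\eta=\xi_t$, and put $\psi_{t,n}=\xi_t-\beta_t^\top\zeta$.

*The remainder.* The families $I(C\ge t)$ and $U(X;t)$ take values in $[0,1]$ and are monotone in $t$, so their bracketing numbers are $O(\epsilon^{-2})$. Thus (R1) applies, uniformly in $P$ and $l$, to the classes $\{I(C\ge t)\}$, $\{\xi_t\}$ and $\{\xi_t\zeta_l/a_l\}$ indexed by $t\le t_0$.

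We work on the event $\mathcal E=\{\hat p(t_0)\ge p_0/2\}$, where $\tilde F(t)-F(t)=\{p(t)/\hat p(t)\}P_n\xi_t$. By (R1),
$$\sup_t|\tilde F(t)-F(t)-P_n\xi_t|=O(n^{-1})\text{ in }L_2,\qquad \max_i\sup_t|\hat\xi_i(t)-\xi_t(X_i)|=O(n^{-1/2})\text{ in }L_4 .$$
The $l$th coordinate of $D$ is $(n-1)/n$ times a zero-mean U-statistic with kernel bounded by $a_l$. The Hoeffding decomposition, summed over $l$ with $\sum_l a_l\le1$, gives $|D-P_n\zeta|=O(n^{-1})$ in $L_2$. Likewise, Hoeffding's inequalities for U-statistics and for means show that $|D|$ and $|\hat\zeta_i-\zeta(X_i)|$ are $O(n^{-1/2})$ in $L_4$; for the latter we condition on $X_i$. The same bound holds for the operator norm of $(P_n-P)\zeta\zeta^\top$ and, by (R1), for $\sup_t|(P_n-P)\zeta\xi_t|$. None of these bounds depends on $m$.

Write $\hat\Sigma=n^{-1}\sum_i\hat\zeta_i\hat\zeta_i^\top$ and $\hat\gamma_t=n^{-1}\sum_i\hat\zeta_i\hat\xi_i(t)$. It follows that $\hat\Sigma-\Sigma$ and $\sup_t|\hat\gamma_t-P\zeta\xi_t|$ are $O(n^{-1/2})$ in $L_4$. The identity
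$$\hat\beta_t-\beta_t=(\hat\Sigma+\lambda I_m)^{-1}\{\hat\gamma_t-P\zeta\xi_t-(\hat\Sigma-\Sigma)\beta_t\}$$
and (6) give $\sup_t|\hat\beta_t-\beta_t|=O(n^{-1/2}\lambda^{-3/2})$ in $L_4$. Now
$$\hat F(t)-F(t)-P_n\psi_{t,n}=\{\tilde F(t)-F(t)-P_n\xi_t\}-\beta_t^\top(D-P_n\zeta)-(\hat\beta_t-\beta_t)^\top D .$$
On $\mathcal E$, the supremum over $t$ of each term on the right is $O(n^{-1}\lambda^{-3/2})$ in $L_2$. The complement of $\mathcal E$ has probability at most $e^{-np_0/8}$. There the left side is $O(n)$, because $|\hat\beta_t|\le\sqrt n/\lambda$. Hence
$$E\sup_{t\le t_0}\big[\sqrt n\{\hat F(t)-F(t)\}-\mathbb G_n\psi_{t,n}\big]^2\le A^2/(n\lambda^3).\tag{7}$$
Since $P\psi_{t,n}=0$ and $\beta_t$ minimizes the penalized criterion, part (a) follows.

*Asymptotic linearity.* For any fixed $b$ with finitely many nonzero entries, $\|\psi_{t,n}\|^2\le\|\xi_t-\sum_lb_l\zeta_l\|^2+\lambda|b|^2$ once $m$ is large. So $\limsup_n\|\psi_{t,n}\|^2\le V(t)$. Because $\psi_{t,n}-\psi_t\in\mathcal N$ and $\psi_t\perp\mathcal N$,
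$$\|\psi_{t,n}-\psi_t\|^2=\|\psi_{t,n}\|^2-V(t)\to0 .$$
With (7), this proves the stated expansion and the convergence of finite-dimensional distributions. Regularity follows from (5) and Le Cam's third lemma.

*Tightness.* Let $d(s,t)=\|\xi_t-\xi_s\|$. For $s<t$, the variable $U(X;t)-U(X;s)$ lies in $[0,1]$ and has mean $F(t)-F(s)$ given $C\ge t$. Therefore
$$d(s,t)^2\le\frac{2\{F(t)-F(s)\}}{p_0}+2\Big\{\frac1{p(t)}-\frac1{p(s)}\Big\}.$$
The right side is the increment of a bounded monotone function, so the covering numbers for $d$ are $O(\epsilon^{-2})$. By (6), $Z=(\beta_t-\beta_s)^\top\zeta$ satisfies $PZ^2\le d(s,t)^2$ and $|Z|\le d(s,t)/(2\sqrt\lambda)$. Thus
$$E(\mathbb G_nZ)^4\le3(PZ^2)^2+PZ^4/n\le4d(s,t)^4 .$$
The process $\mathbb G_n\beta_t^\top\zeta$ is asymptotically $d$-equicontinuous by (R2), and so is $\mathbb G_n\xi_t$ by (R1). Together with (7), this proves weak convergence.

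*Covariance estimation.* The bounds above give $n^{-1}\sum_i\{\hat\psi_i(t)-\psi_{t,n}(X_i)\}^2=O_p\{1/(n\lambda^3)\}$. Also $|\psi_{t,n}|=O(\lambda^{-1/2})$ and $\|\psi_{t,n}\|=O(1)$, so $P_n\psi_{s,n}\psi_{t,n}$ has variance $O\{1/(n\lambda)\}$. Its mean tends to $P\psi_s\psi_t$. ∎

### A.3 Orthogonality to the comparisons implies the martingale property

For a function $f$ of $(C,M_C)$, write $f_c$ for the random variable $f(c,M_c)$.

**Lemma 1.** *Let $f\in L_2(P)$ be a function of $(C,M_C)$ with $E(f\mid C)=0$ and $f\perp\mathcal N$. There is a set $\Gamma$ with $G(\Gamma)=1$ such that $(f_c)_{c\in\Gamma}$ is a zero-mean square-integrable martingale with respect to $(\mathcal F_c)$.*

*Proof.* We have $Pf\zeta_l=E[\{f(X)+f(X')\}q_l(X,X')]$ for independent $X$ and $X'$. Condition on $C=u$ and $C'=c$. Terms in which $f$ and $U$ belong to different subjects vanish, because $E(f\mid C)=0$. In the other terms, (1) allows us to replace $U$ by the indicator of $B_l(u)$. Hence
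$$0=\int_{[0,v_l]}\int_{(u,\infty)}E\big[(f_u-f_c)I\{B_l(u)\}\big]\,dG(c)\,dG(u).$$
This holds for every positive rational $v_l$. So for each rational vector $B$, the inner integral vanishes for $G$-almost every $u$. Let $\Gamma$ be the set of $u$ at which it vanishes for all rational $B$, and at which $p(u)>0$, $Ef_u=0$ and $Ef_u^2<\infty$. Then $G(\Gamma)=1$.

For fixed $u$, the events $B(u)$ with rational $B$, together with the whole space, form a $\pi$-system generating $\mathcal F_u$. Their indicators therefore span a dense subspace of $L_2(\mathcal F_u)$, and
$$\bar G(u)E(f_uZ)=\int_{(u,\infty)}E(f_cZ)\,dG(c)\qquad\text{for all }u\in\Gamma,\ Z\in L_2(\mathcal F_u).\tag{8}$$

Fix such $u$ and $Z$. For $c\ge u$ put $\gamma(c)=E\{(f_c-f_u)Z\}$ and $L(c)=\int_{(c,\infty)}\gamma\,dG$. Since $Z$ is also $\mathcal F_c$-measurable, (8) gives $L(c)=\bar G(c)\gamma(c)$ for $c\in\Gamma$ with $c\ge u$. In particular $L(u)=0$, and $L(c-)=p(c)\gamma(c)$ for $c\in\Gamma$ with $c>u$. Integration by parts gives
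$$0=L(u)^2-L(\infty)^2=\int_{(u,\infty)}\{L(c)+L(c-)\}\gamma(c)\,dG(c)=\int_{(u,\infty)}\{\bar G(c)+p(c)\}\gamma(c)^2\,dG(c).$$
So $\gamma=0$ almost everywhere with respect to $G$, and $L\equiv0$. For every $c\in\Gamma$ with $c>u$, we then have $p(c)\gamma(c)=L(c-)=0$, and hence $\gamma(c)=0$. As $Z$ is arbitrary, $E(f_c\mid\mathcal F_u)=f_u$. ∎

### A.4 Completeness of the unordered gaps

Fix $0<c<\infty$. Let $\mathcal H_c$ be the space of zero-mean square-integrable functions of $M_c$. Let $\mathcal R_c$ be the set of bounded functions $\rho$ that arise as the density of the law of $M_c$ under some mixing law $\Pi'$, relative to its law under $\Pi$. This set is convex and contains 1. By A.1, such a $\rho$ is also the density for the ordered history $H_c$.

**Lemma 2.** *For every $\Pi$, the linear span of $\{\rho-1:\rho\in\mathcal R_c\}$ is dense in $\mathcal H_c$.*

*Proof.* Let $h\in\mathcal H_c$ be orthogonal to every $\rho-1$. We show that $h=0$ almost surely. We regard $h$ as a symmetric function of finite vectors, and write $x_+$ for the sum of the coordinates of $x$. The symbols $E_Q$ and $\Pr_Q$ refer to i.i.d. gaps with distribution $Q$.

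*Step 1: reduction to a fixed $Q$.* Let $\mathcal W$ be the countable set of finite sums of indicators of intervals $(a,a']$ with rational $0<a<a'$. For $w\in\mathcal W$ with $Qw>0$, define $Q_w(dx)=w(x)Q(dx)/Qw$.

Choose $\delta>0$ such that $w$ vanishes on $(0,\delta]$, and an integer $N>c/\delta$. When the first $N$ gaps exceed $\delta$, they determine $M_c$. Consequently
$$\Pr\nolimits_{Q_w}(M_c\in\cdot)\le(\sup w/Qw)^N\Pr\nolimits_Q(M_c\in\cdot).$$
Let $\mathcal A$ be a set with $\Pi(\mathcal A)>0$ on which $Qw$ is bounded away from zero. Let $\Pi'$ be the law of $Q_w$ given $Q\in\mathcal A$. By the last display, $\Pi'$ yields an element of $\mathcal R_c$, so $\int_{\mathcal A}E_{Q_w}h\,d\Pi(Q)=0$. Since $\mathcal A$ is arbitrary and $\mathcal W$ is countable, $\Pi$-almost every $Q$ satisfies
$$E_Q|h|<\infty,\qquad E_{Q_w}h=0\quad\text{for all }w\in\mathcal W\text{ with }Qw>0.\tag{9}$$
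Fix such a $Q$. From now on, "almost every" refers to products of $Q$.

*Step 2: a sum over permutations vanishes.* We use the classical polarization argument:

(∗) If $\phi$ is symmetric and $Q^N$-integrable, and $\int\phi(z)\prod_iw(z_i)\,dQ^N(z)=0$ for all $w\in\mathcal W$, then $\phi=0$ almost everywhere.

To see this, take $w=\sum_{i=1}^Nn_iI_{A_i}$ with rational intervals $A_i$ and positive integers $n_i$. The integral is a polynomial in $(n_1,\ldots,n_N)$ that vanishes identically. Its coefficient of $n_1\cdots n_N$ is $N!\int_{A_1\times\cdots\times A_N}\phi\,dQ^N$, and these integrals determine $\phi$.

Let $\delta>0$ be rational and $N>c/\delta$. For $z\in(\delta,\infty)^N$, let $\mathrm{ini}(z)$ be the longest initial segment of $z$ with sum at most $c$. Applying (9) to those $w$ that vanish on $(0,\delta]$, and then (∗), we obtain
$$\sum_{\sigma}h\{\mathrm{ini}(z_\sigma)\}=0\quad\text{for almost every }z\in(\delta,\infty)^N,\tag{10}$$
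where the sum runs over all permutations of the coordinates.

*Step 3: padding with the largest gaps.* Let $b\le\infty$ be the upper end of the support of $Q$. For $\nu=2,3,\ldots$, put $J_\nu=(c,\infty)$ if $b>c$, and $J_\nu=(b-b/\nu,\,b]$ otherwise. Then $Q(J_\nu)>0$. For $0\le s\le c$, let $j(s)=\lfloor(c-s)/b\rfloor$, which is zero if $b>c$. For each $s$ and all large $\nu$:

(∗∗) Any $j(s)$ elements of $J_\nu$ have sum at most $c-s$, and any $j(s)+1$ elements have sum greater than $c-s$.

We prove the following claim by induction on $k\ge0$.

*Claim.* For almost every $x$ of length $k$ with $x_+\le c$, and all large $\nu$, we have $h(x,y')=0$ for almost every $y'\in J_\nu^{\,j(x_+)}$.

Assume the claim for all lengths below $k$. Discarding a null set, we may suppose that $x$ has the following properties:

- Its coordinates are at most $b$.
- All its proper subvectors satisfy the claim.
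- For every rational $\delta$ below its coordinates and every $N>c/\delta$, equation (10) holds at $z=(x,y)$ for almost every $y\in(\delta,\infty)^{N-k}$.

Choose such a $\delta<\min(b/2,c)$ and such an $N$. Take $\nu$ so large that (∗∗) holds for the sums of all subvectors of $x$, and that the claim holds for all proper subvectors. Write $j=j(x_+)$. Then $N>k+j$, because $(k+j)\delta\le c$.

Let $y\in J_\nu^{N-k}$. Each term of (10) has the form $h(x',y')$, where $x'$ and $y'$ are subvectors of $x$ and $y$. By (∗∗), $y'$ has at most $j(x'_+)$ coordinates. If it had fewer, the next coordinate of $z_\sigma$, being at most $b$, would also fit within $c$. So $y'$ has exactly $j(x'_+)$ coordinates.

By the induction hypothesis, the terms in which $x'$ is a proper subvector vanish for almost every $y$. Among the remaining terms, (∗∗) shows that each subvector $y'$ of length $j$ occurs exactly $(k+j)!\,(N-k-j)!$ times. Hence
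$$\sum_{y'}h(x,y')=0\quad\text{for almost every }y\in J_\nu^{N-k},\tag{11}$$
where the sum runs over the subvectors of $y$ of length $j$. If $j=0$, this is the claim.

Suppose that $j\ge1$. Under $Q$, the law of $H_c$ on vectors of length $i$ is
$$I(z_+\le c)\,Q(c-z_+,\infty)\,Q^i(dz).\tag{12}$$
For $z=(x,y')$ with $y'\in J_\nu^j$, (∗∗) gives $z_+\le c$ and $Q(c-z_+,\infty)\ge Q(J_\nu)$. Since $E_Q|h|<\infty$, Fubini's theorem shows that $h(x,\cdot)$ is integrable on $J_\nu^j$ for almost every $x$. Multiplying (11) by $\prod_iw(y_i)$ and integrating over $J_\nu^{N-k}$ gives
$$\Big(\int_{J_\nu}w\,dQ\Big)^{N-k-j}\int_{J_\nu^j}h(x,y')\prod_{i=1}^jw(y'_i)\,dQ^j(y')=0 .$$
The second factor therefore vanishes for every $w\in\mathcal W$, trivially so when the first factor is zero. The claim follows from (∗).

*Step 4: conclusion.* By (12), the law of $H_c$ is concentrated on vectors $x$ with $x_+\le c$ and $b>c-x_+$. For these $j(x_+)=0$, and the claim states that $h(x)=0$. So $h=0$ almost surely under $\Pi$-almost every $Q$. ∎

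### A.5 Proof of Theorem 2

The functions $\xi_t$ and $\zeta_l$ depend only on $(C,M_C)$ and have mean zero given $C$. The same is then true of $f=\psi_t$, so Lemma 1 applies to it. Put $\kappa=I(T_1\le t)$, which is $\mathcal F_t$-measurable. For any $u\in\Gamma$ with $u\ge t$, (1) and the martingale property give
$$V(t)=P\psi_t\xi_t=\frac1{p(t)}\int_{[t,\infty)}E(f_c\kappa)\,dG(c)=E(f_u\kappa).\tag{13}$$

Let $P^u\in\mathcal P$ be the law of the data $X^u$ when $C$ is replaced by $\min(C,u)$. For $\rho\in\mathcal R_u$ generated by $\Pi'$, and for $r\ge0$, consider the path $(1-\epsilon r)\Pi+\epsilon r\Pi'$ with the follow-up distribution held fixed. The density of the data relative to $P^u$ is $1+\epsilon rE(\rho-1\mid X^u)$. The scores $rE(\rho-1\mid X^u)$ are bounded and form a convex cone. The derivative of $F(t)$ along the path is $rE\{\kappa(\rho-1)\}$.

By (5), applied at $P^u$, the parameter has a gradient. Let $\tilde\psi^u$ be its projection on the closed span of this cone. By Lemma 2 and continuity, this span contains $E(h\mid X^u)$ for every $h\in\mathcal H_u$, and
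$$E\{\tilde\psi^uE(h\mid X^u)\}=E(\kappa h)\qquad\text{for all }h\in\mathcal H_u.\tag{14}$$
Take $h=f_u$. Since $Ef_c^2$ is nondecreasing on $\Gamma$,
$$E\{E(f_u\mid X^u)^2\}=\int Ef_{\min(c,u)}^2\,dG(c)\le\int Ef_c^2\,dG(c)=V(t).$$
Equations (13) and (14) and the Cauchy–Schwarz inequality now give $E(\tilde\psi^u)^2\ge V(t)$.

*Part (a).* Given $\delta>0$, choose $u\in\Gamma$ with $u\ge t$ and $\bar G(u)<\delta/2$. If $G$ has an atom at $\tau$, we take $u=\tau$. Otherwise $t<\tau$, and any $u\in\Gamma$ close enough to $\tau$ will do. The total variation distance between $P^u$ and $P$ is at most $\bar G(u)$. So any finite set of the paths above, evaluated at $\epsilon=n^{-1/2}$, eventually lies in $\mathcal P_\delta$. The lower bound follows from (R3).

For the upper bound, fix $b$ with finitely many nonzero entries. As $P'\to P$ in total variation, the versions of $\xi_t$ and $\zeta_l$ under $P'$ converge uniformly to those under $P$. Hence the second moment of $\xi_t-\sum_lb_l\zeta_l$ is continuous at $P$. For small $\delta$, Theorem 1(a) holds throughout $\mathcal P_\delta$ with $p_0=p(t)/2$. Therefore
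$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{P'\in\mathcal P_\delta}nE_{P'}\{\hat F(t)-F_{P'}(t)\}^2\le\Big\|\xi_t-\sum_lb_l\zeta_l\Big\|^2 .$$
The infimum of the right side over $b$ is $V(t)$.

*Part (b).* Here $\tau\in\Gamma$ and $P^\tau=P$. By Lemma 1, $\psi_t=E(f_\tau\mid X)$, which lies in the closed span of the scores. By (5), $\psi_t$ is a gradient. It is thus the efficient influence function, and (R3) gives the convolution statement. Equation (14) becomes $E(\psi_th)=E(\kappa h)$ for all $h\in\mathcal H_\tau$, which says that $f_\tau$ solves (3). If $h$ is the difference of two solutions, then
$$0=E\{E(h\mid X)^2\}\ge\Pr(C=\tau)\,Eh^2,$$
so the solution is unique. ∎

### A.6 Proof of Theorem 3

Let $\mu_k$ be the law of $(T_1,\ldots,T_k)$, and let $e_k(x)$ be the conditional probability in (4). On vectors of length $k$ with $x_+\le\tau$, the law of $H_\tau$ is $e_k\,d\mu_k$. A mixture of stationary laws is stationary. So, as in A.5, each stationary law under which $H_\tau$ has a bounded density $\rho$ gives scores $rE(\rho-1\mid X)$, $r\ge0$, and these form a convex cone. We show that the functions $\rho-1$ span a dense subspace of all zero-mean functions in $L_2(\mathcal F_\tau)$.

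For $x$ of length $k$, let $x^{(j)}$ consist of its last $j$ coordinates, $0\le j\le k$. Let $\mathcal A\subset\{x_+\le\tau\}$ be a set with $\mu_k(\mathcal A)>0$ on which $e_j(x^{(j)})\ge\eta>0$ for all $j\le k$. Concatenate i.i.d. blocks $(Y,\tau+1)$, where $Y$ has law $\mu_k(\cdot\mid\mathcal A)$, and start at a uniformly chosen position in the first block. The resulting sequence is stationary, and its history at $\tau$ is $Y^{(j)}$ with $j$ uniform on $\{0,\ldots,k\}$. By stationarity of the true law, the law of $Y^{(j)}$ is at most $\mu_j/\mu_k(\mathcal A)$, and it is concentrated on $\{e_j\ge\eta\}$. So the density of $H_\tau$ is at most $1/\{\eta\mu_k(\mathcal A)\}$.

If a zero-mean $h\in L_2(\mathcal F_\tau)$ is orthogonal to every $\rho-1$, it follows that $\int_{\mathcal A}\sum_{j=0}^kh(x^{(j)})\,d\mu_k(x)=0$ for all such $\mathcal A$. By (4),
$$\sum_{j=0}^kh(x^{(j)})=0\quad\text{for }\mu_k\text{-almost every }x\text{ with }x_+\le\tau .$$
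Under $\mu_k$, the vector $x^{(j)}$ has law $\mu_j$. Induction on $k$, starting from $k=0$, therefore gives $h=0$. Hence the closed span of the scores contains $E(h\mid X)$ for every zero-mean $h\in L_2(\mathcal F_\tau)$.

Let $\Lambda$ be the cumulative hazard of $T_1$. The process $R(y)=I(T_1\le y)-\Lambda\{\min(y,T_1)\}$ is a square-integrable martingale with respect to $(\mathcal F_y)$. By (4), $F(t)<1$. The KM estimator from first gaps is then regular and asymptotically linear [17], with influence function
$$\{1-F(t)\}\int_{(0,\,\min(t,C)]}\frac{dR(y)}{\{1-F(y)\}\,p(y)} .$$
This equals $E(h\mid X)$, where $h$ is the same expression with the integral taken over $(0,t]$. The influence function is thus a gradient lying in the closed span of the scores, and it is efficient by (R3). ∎
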